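\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\cS{\mathcal S}
\def\cD{\mathcal D}
\def\cK{\mathcal K}
\def\cP{\mathcal P}
\def\cN{\mathcal N}
\def\cH{\mathcal H}
\def\ve{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\tr{\operatorname{tr}}

\title[Quasilinear Schr\"odinger equations on M\'etivier groups]{The Cauchy problem for quasilinear Schr\"odinger equations on Heisenberg and M\'etivier groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Schr\"odinger equations on the Heisenberg group with any smooth nonlinearity, at least quadratic in the unknown and its horizontal gradient, are locally well posed for all Schwartz data, although the free flow has no local smoothing effect. The result holds on every M\'etivier group and, under a non-trapping condition, for quasilinear systems. It follows from energy estimates without loss for linear equations with complex first order terms.
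\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
\partial_tu=i\sum_{j,k=1}^d\mathsf g^{jk}(u,Xu)X_jX_ku+F(u,Xu) & \text{in }[-T,T]\times G,\\
u(0)=u_0 & \text{in }G,
\end{cases}
\end{equation}
for a function $u$ with values in $\C^N$. Here $G=\R^d\times\R^m$ has points $y=(x,z)$ and dimension $n=d+m$, and $X=(X_1,\dots,X_d)$, where
\begin{equation}\label{fields}
X_j=\partial_{x_j}+\frac12\sum_{\ell=1}^m(J^\ell x)_j\,\partial_{z_\ell}
\end{equation}
and $J^1,\dots,J^m$ are linearly independent real skew-symmetric matrices. The functions $\mathsf g$ and $F$ are smooth in the real and imaginary parts of their arguments. The matrix $\mathsf g=(\mathsf g^{jk})$ is real, symmetric and positive definite, and
\begin{equation}\label{assF}
\mathsf g(0)=I,\qquad F(0)=0,\qquad dF(0)=0.
\end{equation}

The $X_j$ are the left invariant horizontal fields of a Carnot group of step two. This is called a M\'etivier group \cite{Me} if $J_\lambda=\sum\lambda_\ell J^\ell$ is invertible for every $\lambda\neq0$. The Heisenberg groups are the M\'etivier groups with $m=1$, and the groups of H-type are further examples. Linearizing \eqref{CP} leads to systems of the form
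\begin{equation}\label{lin}
\cP v:=\partial_tv-i\Delta_gv-\sum_{j=1}^d(b_jX_jv+\tilde b_jX_j\bar v)-b_0v-\tilde b_0\bar v=f,
\end{equation}
where $\Delta_g=\sum g^{jk}(t,y)X_jX_k$ and $b_j,\tilde b_j$ are complex matrices. For these systems the classical energy method loses one derivative.

In the Euclidean case $m=0$ the problem is well understood. Mizohata \cite{Mi} showed that the $L^2$ well-posedness of $\partial_t-i\Delta-b(x)\cdot\nabla$ requires
\[
\sup_{x,\,|\omega|=1,\,s_0>0}\Big|\int_0^{s_0}\Im b(x+s\omega)\cdot\omega\,ds\Big|<\infty,
\]
and Ichinose \cite{Ic} extended this condition to variable metrics. Sufficient conditions for decaying coefficients and non-trapping metrics are due to Doi \cite{Do}, see also \cite{CKS}. For $\mathsf g=I$, problem \eqref{CP} was solved by Kenig, Ponce and Vega \cite{KPV1} for small data, and the smallness was removed in \cite{HO,Ch,KPV2}. For quasilinear equations, a particular case of the result of \cite{KPV3} reads as follows.

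\begin{Th}\label{KPV}
Let $m=0$, $N=1$ and $u_0\in\cS(\R^d)$. If the metric $\mathsf g(u_0,\nabla u_0)$ has no trapped geodesic, then for some $T>0$ problem \eqref{CP} has a unique solution with values in $\cS(\R^d)$.
\end{Th}

A low regularity version is proved in \cite{MMT}. This theory rests on the local smoothing effect: waves of frequency $\xi$ leave a bounded region in a time of order $|\xi|^{-1}$.

On the Heisenberg group there is no such effect. Bahouri, G\'erard and Xu \cite{BGX} found free solutions of arbitrarily high frequency which are just translated in $z$ at a fixed speed; see \cite{FF} for the general description of this transport. Local and anisotropic substitutes for the dispersive and Strichartz estimates were proved in \cite{BBG,BG}. Weighted space-time estimates, with applications to small complex potentials, were obtained in \cite{FMRS}. Equations with a power nonlinearity have been solved in \cite{BPTV} through the algebra property of Sobolev spaces, and recently at lower regularity in \cite{HiO}, on groups of H-type with $m\geq2$. None of these results allows derivatives in the nonlinearity. As far as we know, the well-posedness of \eqref{CP} was open even for $\mathsf g=I$ and small data, and that of \eqref{lin} even for $g=I$ and $b_j\in C_c^\infty$.

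We show that Theorem \ref{KPV} nevertheless holds on all M\'etivier groups, with a suitable notion of non-trapping. To define it, put $\rho=(1+|x|^4+|z|^2)^{1/4}$, and $[\alpha]=|\alpha'|+2|\alpha''|$ for $\alpha=(\alpha',\alpha'')\in\N^d\times\N^m$. Let $\Gamma^s$ be the space of smooth functions on $G$ such that $|\partial^\alpha f|\leq C_\alpha\rho^{s-[\alpha]}$ for all $\alpha$. We fix $\delta\in(0,1]$. By a \emph{metric} we mean a real symmetric positive definite matrix $g(y)$ with $g-I\in\Gamma^{-1-\delta}$. If $\eta=(\xi,\lambda)$ is the variable dual to $y$, we set
\[
P=\xi+\tfrac12J_\lambda x,\qquad p_g=gP\cdot P,\qquad \Sigma=\{P=0,\ \lambda\neq0\}.
\]
A \emph{ray} is an integral curve of the Hamilton field $H_{p_g}$ in $\{P\neq0\}$.

Rays close to $\Sigma$ rotate quickly and drift slowly. At a point $(y,\lambda)$ of $G\times\mathbb S^{m-1}$, consider the real symmetric matrices $M$ such that
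\begin{equation}\label{M}
M\geq0,\qquad \tr M=1,\qquad J_\lambda gM=MgJ_\lambda .
\end{equation}
One of them is $g^{-1}/\tr g^{-1}$. With each $M$ we associate the vector
\begin{equation}\label{drift}
\begin{split}
\mathcal R_M={}&\sum_\ell\tr(gMJ_\lambda^{-1}J^\ell)\,\partial_{z_\ell}+\sum_{j,k}(J_\lambda^{-1})_{jk}\tr(MX_kg)\,X_j\\
&-\sum_\ell\tr(M\partial_{z_\ell}g)\,\partial_{\lambda_\ell},
\end{split}
\end{equation}
acting on functions homogeneous of degree $0$ in $\lambda$. A \emph{drift curve} is a Lipschitz curve in $G\times\mathbb S^{m-1}$ whose velocity is almost everywhere of this form. On the three dimensional Heisenberg group $M$ is unique, and the drift curves are the orbits of the Reeb field of $g$, up to parametrization. We say that $g$ is \emph{non-trapping} if no ray and no drift curve defined on the whole of $\R$ has a bounded projection on $G$.

Finally, let $V$ denote any of the right invariant fields $\partial_{z_\ell}$ and $\tilde X_j=X_j-\sum_\ell(J^\ell x)_j\partial_{z_\ell}$, and let $V^\alpha$ denote a product of $|\alpha|$ of them. For $k\in\N$ we put
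\[
v^{(k)}=(w^aV^\alpha v)_{a+|\alpha|\leq k},\qquad\|v\|_k=\|v^{(k)}\|,\qquad w=(1+|x|^6+|z|^2)^{1/6},
\]
where $a\in\N$ and $\|\cdot\|$ is the norm of $L^2(G)$. These norms define the topology of $\cS=\cS(\R^n)$. We write $\cH^k$ for the corresponding completions, so that $\cH^0=L^2$.

We can now state our results.

\begin{Th}\label{main}
Let $G$ be a M\'etivier group. There is $k_0\in\N$ with the following property. Assume \eqref{assF}, and let $u_*\in\cS$ be such that $\mathsf g(u_*,Xu_*)$ is non-trapping. Then there are $T,\kappa,C>0$ such that for every $u_0\in\cS$ with $\|u_0-u_*\|_{k_0}<\kappa$ problem \eqref{CP} has a unique solution $u\in C^1([-T,T];\cS)$. The solution depends continuously on $u_0\in\cS$, and any two of these solutions satisfy
\begin{equation}\label{lip}
\|u(t)-u'(t)\|\leq C\|u(0)-u'(0)\|,\qquad |t|\leq T.
\end{equation}
If $\mathsf g\equiv I$, the non-trapping condition holds for every $u_*\in\cS$. For general $\mathsf g$ it holds when $\|u_*\|_{k_0}$ is small.
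\end{Th}

\begin{Th}\label{linear}
Let $G$ be a M\'etivier group. Assume that
\begin{equation}\label{H}
\begin{gathered}
g-I,\ b_j,\ \tilde b_j\in C^1([0,T];\Gamma^{-1-\delta}),\quad1\leq j\leq d,\\
b_0,\ \tilde b_0\in C([0,T];\Gamma^0),
\end{gathered}
\end{equation}
and that $g(t)$ is a non-trapping metric for every $t$. Then for all $k\in\N$, $v_0\in\cH^k$ and $f\in C([0,T];\cH^k)$, equation \eqref{lin} has a unique solution $v\in C([0,T];\cH^k)$ with $v(0)=v_0$, and
\begin{equation}\label{E}
\|v(t)\|_k\leq C_k\Big(\|v_0\|_k+\int_0^t\|f(s)\|_k\,ds\Big),\qquad0\leq t\leq T.
\end{equation}
In particular the Cauchy problem is well posed in $L^2$ and in $\cS$.
\end{Th}

\begin{Rem}
Theorem \ref{main} needs no gauge invariance and no Hamiltonian structure. It applies, for data of any size, to $F=uX_1u$, to $F=|Xu|^2$, and to the Schr\"odinger map nonlinearity $F=-2i\bar u(1+|u|^2)^{-1}\sum(X_ju)^2$. We have not tried to optimize $k_0$.
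\end{Rem}

\begin{Rem}
The role of local smoothing is played by a cancellation. Near $\Sigma$ a first order term has size $|P|$, while a ray escapes only with speed $|P|^2/|\lambda|$. However, the ray turns on circles of radius about $|P|/|\lambda|$, and the mean value of a horizontal first order term over this rotation is again $O(|P|^2/|\lambda|)$. The rotation itself is the classical guiding centre picture; see \cite{CHT} for contact manifolds of dimension three. We build the cancellation into the usual scheme of an exponential weight followed by the sharp G{\aa}rding inequality. For that scheme see \cite{Do,Ch,KPV2}, and see \cite{AC} for its use in an SG calculus to obtain well-posedness in $\cS$.
\end{Rem}

\begin{Rem}\label{remsharp}
Theorem \ref{linear} is false for $\delta=0$, and it is false if a term $b\,\partial_{z_1}v$ with complex $b\in C_c^\infty$ is allowed. Moreover, if $d$ is even and $G$ is not a M\'etivier group, then $L^2$ well-posedness is destroyed by arbitrarily small perturbations $g-I,b_j\in C_c^\infty$. So for even $d$ the M\'etivier condition is necessary and sufficient for stability under such perturbations. These facts are proved in Proposition \ref{sharp}. We do not claim that the absence of trapped drift curves is necessary.
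\end{Rem}

\section{Preliminaries}

This section contains the calculus we work with and the construction of the two operators which enter the energy. We write $a\simeq b$ if $a/b$ lies between two positive constants, and $\{a,b\}=H_ab=\partial_\eta a\cdot\partial_yb-\partial_ya\cdot\partial_\eta b$.

\subsection{Pseudo-differential operators}
Put
\[
\mu=(\rho^2|P|^2+\rho^4|\lambda|^2)^{1/2}\simeq\rho|\xi|+\rho^2|\lambda|,\qquad\Lambda=\rho^2+\mu .
\]
We denote by $S^{r,s}$ the class of scalar or matrix valued symbols such that
\begin{equation}\label{symb}
|\partial_y^\alpha\partial_\eta^\beta a|\leq C_{\alpha\beta}\,\Lambda^{r-|\beta|}\rho^{s-[\alpha]+[\beta]}\quad\text{for all }\alpha,\beta .
\end{equation}
This is H\"ormander's class $S(\Lambda^r\rho^s,\mathfrak g)$ for
\[
\mathfrak g=\rho^{-2}dx^2+\rho^{-4}dz^2+\Lambda^{-2}(\rho^2d\xi^2+\rho^4d\lambda^2).
\]
The metric $\mathfrak g$ is slowly varying, its symplectic dual $\Lambda^2\mathfrak g$ dominates the Euclidean metric, and $\rho,\Lambda$ satisfy Peetre's inequality. Hence $\mathfrak g$ and the weights are temperate, and the Planck function is $\Lambda^{-1}$. We write $a^w$ for the Weyl quantization. The following facts are \cite[Theorems 18.5.4, 18.6.2, 18.6.3, 18.6.14]{Ho} and, for (iii), a result of \cite{BC}.

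\begin{Prop}\label{calc}
{\rm(i)} If $a\in S^{r,s}$ and $b\in S^{r',s'}$, then $a^w$ acts continuously on $\cS$ and $\cS'$, and $a^wb^w$ has symbol $ab+\frac1{2i}\{a,b\}$ modulo $S^{r+r'-2,s+s'}$.

{\rm(ii)} If $a\in S^{0,0}$, then $a^w$ is bounded on $L^2$. If $a\in S^{1,0}$ takes nonnegative Hermitian values, then $a^w\geq-C$ on $\cS$.

{\rm(iii)} For every $r\in\R$ there is a scalar operator $\Lambda_r$ with symbol in $S^{r,0}$ which has an inverse with symbol in $S^{-r,0}$.
\end{Prop}

Each bound in (i) and (ii) involves finitely many seminorms. Their number does not depend on the size of the matrices, since these results hold for operator valued symbols. The intersection of the spaces $\Lambda_r^{-1}L^2$ is $\cS$.

Let $\dot S^{r,s}$ be the class of functions on $\{\eta\neq0\}$ which are homogeneous of degree $r$ in $\eta$ and satisfy \eqref{symb} with $\mu$ in place of $\Lambda$. Then $P_j\in\dot S^{1,-1}$, $\lambda_\ell\in\dot S^{1,-2}$, $\mu\in\dot S^{1,0}$ and $\Gamma^s\subset\dot S^{0,s}$. The Poisson bracket maps $\dot S^{r,s}\times\dot S^{r',s'}$ into $\dot S^{r+r'-1,s+s'}$.

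We have $X_j=iP_j^w$, $[X_j,X_k]=\sum_\ell J^\ell_{kj}\partial_{z_\ell}$ and $\{P_j,P_k\}=(J_\lambda)_{kj}$. Therefore, in the coordinates $(y,\lambda,P)$,
\begin{equation}\label{Pa}
\{P_j,a\}=X_ja-(J_\lambda\partial_Pa)_j,
\end{equation}
\begin{equation}\label{ham}
\begin{split}
H_{p_g}={}&2\sum_j(gP)_jX_j+\sum_k\big(2(J_\lambda gP)_k-(X_kg)P\cdot P\big)\partial_{P_k}\\
&-\sum_\ell\big((\partial_{z_\ell}g)P\cdot P\big)\partial_{\lambda_\ell}.
\end{split}
\end{equation}

\subsection{Adapted symbols and escape functions}
Since $H_{p_g}$ vanishes on $\Sigma$, a symbol can increase along all rays only if its derivative along them vanishes to second order there. We call $a$ \emph{adapted} if $\{P_j,a\}=0$ on $\Sigma$ for every $j$. This notion does not depend on $g$, and smooth functions of adapted symbols are adapted. For a real symmetric matrix $\gamma(y)$ we write $p_\gamma=\gamma P\cdot P$ and $|\gamma|_1=|\gamma|+\rho|\partial_x\gamma|+\rho^2|\partial_z\gamma|$.

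\begin{Lemma}\label{adapt}
{\rm(i)} Let $a\in\dot S^{r,s}$, $c_j\in\dot S^{r,s-1}$, and $\{P_j,a\}=c_j$ on $\Sigma$. Then, with $C$ independent of $\gamma$,
\[
\Big|H_{p_\gamma}a-2\sum_j(\gamma P)_jc_j\Big|\leq C|\gamma|_1\,\mu^{r-1}\rho^s|P|^2 .
\]

{\rm(ii)} Given real or Hermitian $c_j\in\dot S^{0,s-1}$, there is a real or Hermitian $\phi\in\dot S^{0,s}$, depending linearly and continuously on them, such that $\{P_j,\phi\}=c_j$ on $\Sigma$ and $|\phi|\leq C\rho^{s+1}|P|/\mu$.

{\rm(iii)} There are adapted symbols $\tilde\mu\in\dot S^{1,0}$ and $\tilde\rho\in\dot S^{0,1}$ with $\tilde\mu\simeq\mu$ and $\tilde\rho\simeq\rho$.
\end{Lemma}

\begin{proof}
(i) The symbol $\{P_j,a\}-c_j\in\dot S^{r,s-1}$ is $O(\mu^{r-1}\rho^s|P|)$. This is clear if $\rho|P|\geq\mu/2$. Otherwise we integrate its $\xi$-gradient from $\xi-P$ to $\xi$, on a segment where $\mu\simeq\rho^2|\lambda|$. Moreover $|\{\gamma^{jk},a\}|\leq C|\gamma|_1\mu^{r-1}\rho^s$. It remains to write
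\[
H_{p_\gamma}a=2\sum_j(\gamma P)_j\{P_j,a\}+\sum_{j,k}\{\gamma^{jk},a\}P_jP_k .
\]

(ii) By the M\'etivier condition $|P|^2I-\rho^2J_\lambda^2\geq c\mu^2\rho^{-2}I$. Hence
\[
E=-\rho^2J_\lambda(|P|^2I-\rho^2J_\lambda^2)^{-1}\in\dot S^{-1,2},
\]
and $E=J_\lambda^{-1}$ on $\Sigma$. By \eqref{Pa} we can take $\phi=-\sum E_{kj}c_jP_k$.

(iii) Apply (ii) to $c_j=\{P_j,\log\mu\}\in\dot S^{0,-1}$ and put $\tilde\mu=\mu e^{-\phi}$. The same argument gives $\tilde\rho$.
\end{proof}

We rescale the Hamilton field by setting
\[
\cD_g=\mu|P|^{-2}H_{p_g},\qquad\nu=p_g/\tilde\mu^2 .
\]
Then $\cD_g$ is a vector field on the quotient $\Omega$ of $\{P\neq0\}$ by the dilations in $\eta$. By Lemma \ref{adapt}, the functions $\cD_g\log\tilde\rho$, $\cD_g\log\tilde\mu$ and $\cD_g\log\nu$ are bounded. The sets $\{\tilde\rho\leq R,\ \nu\geq1/R\}$ are compact in $\Omega$, so the flow $e^{s\cD_g}$ is complete.

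An \emph{escape function} for $g$ is a real adapted symbol $q\in\dot S^{0,0}$ such that
\begin{equation}\label{esc}
H_{p_g}q\geq\rho^{-\delta}|P|^2/\mu,\qquad\text{that is,}\qquad\cD_gq\geq\rho^{-\delta}.
\end{equation}

\begin{Prop}\label{escape}
A metric is non-trapping if and only if it has an escape function. If $q$ is an escape function for $g$, then $2q$ is one for every metric $g'$ with $\sup\rho^\delta|g'-g|_1$ small enough. The metric $I$ is non-trapping.
\end{Prop}

For the proof we first consider a neighbourhood of infinity and then a neighbourhood of $\Sigma$. At infinity we use the generator of the group dilations, which also serves as a conjugate operator in \cite{FMRS}.

\begin{Lemma}\label{infty}
Let $g$ be a metric. There is a real adapted $q_\infty\in\dot S^{0,0}$ such that $\cD_gq_\infty\geq0$ everywhere and $\cD_gq_\infty\geq\rho^{-\delta}$ for large $\rho$. Moreover, for every compact $\cK\subset G$ there is a compact $\cK'\supset\cK$ such that all arcs of rays with both ends over $\cK$ lie over $\cK'$.
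\end{Lemma}

\begin{proof}
The symbol $A=x\cdot\xi+2z\cdot\lambda\in\dot S^{1,0}$ satisfies $\{P_j,A\}=P_j$. So it is adapted and $\cD_IA=2\mu$. Put $\theta=A/\tilde\mu$. Since $\cD_I\theta=2\mu/\tilde\mu-\theta\,\cD_I\log\tilde\mu$, there is $\theta_0>0$ such that $\cD_I\theta\geq c>0$ for $|\theta|\leq4\theta_0$. For $|\theta|\geq\theta_0$ we have $|A|\simeq\mu$. In this region
\[
r=\big(|\lambda|^2A^{-2}+|P|^4A^{-4}\big)^{-1/4}
\]
is adapted, is comparable to $\rho$, and satisfies the estimates of $\dot S^{0,1}$. As $\cD_I\lambda=0$ and $\cD_I|P|=0$, we find there $(\operatorname{sgn}\theta)\,\cD_I\log r\geq\mu/|A|\geq c$.

Let $\psi$ be smooth, equal to $0$ on $[-\theta_0,\theta_0]$ and to $1$ outside $(-2\theta_0,2\theta_0)$. Let $\chi_0$ be smooth and nondecreasing, with $\chi_0'=1$ on $[-3\theta_0,3\theta_0]$ and $\chi_0'=0$ outside $(-4\theta_0,4\theta_0)$. The symbols
\[
r_\pm=\tilde\rho^{\,1-\psi(\theta)}\,r^{\psi(\theta)}\,e^{\pm C_0\chi_0(\theta)}\in\dot S^{0,1}
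\]
are adapted and comparable to $\rho$. If $C_0$ is large, then for $g=I$
\begin{equation}\label{mono}
\cD_g\theta\geq c\ \text{ if }|\theta|\leq4\theta_0,\qquad\pm\cD_g\log r_\pm\geq c\ \text{ if }\pm\theta\geq-3\theta_0 .
\end{equation}
By Lemma \ref{adapt}(i) with $\gamma=g-I$, the inequalities \eqref{mono} hold for our metric in a region $\rho\geq R$, with a smaller $c$.

Take smooth nondecreasing functions $\chi_1,\chi_2\geq0$ as follows: $\chi_1=0$ on $(-\infty,-2\theta_0]$ and $\chi_1=1$ on $[-\theta_0,\infty)$, while $\chi_2(r_\pm)=0$ for $\rho\leq R$ and $\chi_2(s)=1-s^{-\delta}$ for large $s$. By \eqref{mono}, every term of
\[
\cD_g\big(\chi_1(\theta)\chi_2(r_+)-\chi_1(-\theta)\chi_2(r_-)\big)
\]
is nonnegative. Since $\chi_1(\theta)+\chi_1(-\theta)\geq1$, the sum is at least $c\rho^{-\delta}$ for large $\rho$. A multiple of the function in brackets is the required $q_\infty$.

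Suppose that a ray passes through a point where $\theta\geq0$ and $\rho=\rho_1$ is large. By \eqref{mono}, from then on $\theta$ stays nonnegative and $r_+$ increases, so $\rho\geq\rho_1/C$ at all later times. If $\theta\leq0$ at that point, the same holds at all earlier times, using $r_-$. This proves the last assertion.
\end{proof}

We next explain the origin of \eqref{drift}. By \eqref{Pa}, a real symbol of degree $0$ is adapted if and only if near $\Sigma$ it has the form
\begin{equation}\label{taylor}
a=f+P\cdot J_\lambda^{-1}Xf+\tfrac12\,\Xi P\cdot P+O(|P|^3),
\end{equation}
where $f(y,\lambda)$ has degree $0$ and the symmetric matrix $\Xi(y,\lambda)$ has degree $-2$ in $\lambda$. From \eqref{ham} we obtain, for $|\lambda|=1$ and locally uniformly in $y$,
\begin{equation}\label{quad}
H_{p_g}a=Q_f(P)+2J_\lambda gP\cdot\Xi P+O(|P|^3),
\end{equation}
where
\[
\begin{split}
Q_f(P)={}&2\sum_j(gP)_j\,P\cdot J_\lambda^{-1}X_jXf-\sum_k\big((X_kg)P\cdot P\big)(J_\lambda^{-1}Xf)_k\\
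&-\sum_\ell\big((\partial_{z_\ell}g)P\cdot P\big)\partial_{\lambda_\ell}f .
\end{split}
\]
We identify quadratic forms with symmetric matrices and pair them by the trace. A symmetric $M$ is orthogonal to the forms $J_\lambda gP\cdot\Xi P$ for all symmetric $\Xi$ exactly when $J_\lambda gM$ is skew-symmetric. This is the last condition in \eqref{M}. In that case $gMJ_\lambda^{-1}$ is skew-symmetric too, so the first term of $Q_f$ paired with $M$ equals $\sum(gMJ_\lambda^{-1})_{jk}[X_j,X_k]f$. It follows that
\begin{equation}\label{trace}
\tr(Q_fM)=\mathcal R_Mf\qquad\text{for all }M\text{ satisfying \eqref{M}}.
\end{equation}

\begin{Lemma}\label{sigma}
Let $g$ be non-trapping and let $\cK'\subset G$ be compact. There are a real adapted symbol $a_1$ of degree $0$ on $\{\lambda\neq0\}$ and $\nu_0>0$ such that, over $\cK'$, we have $\lambda\neq0$ for $\nu\leq\nu_0$ and $\cD_ga_1\geq1$ for $0<\nu\leq\nu_0$.
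\end{Lemma}

\begin{proof}
We first find $f$ with $\mathcal R_Mf\geq1$ on $Z=\cK'\times\mathbb S^{m-1}$ for all $M$ as in \eqref{M}. This is a converse Lyapunov theorem of a known type, cf.\ \cite{Su,CLS}, and we include a proof.

Regard $Z$ as a subset of $\R^{n+m}$, and let $\mathcal V(\zeta)$ be the set of vectors $\mathcal R_M$ at $\zeta\in Z$. These sets are convex and have a compact graph. Call a polygonal path an $\ve$-path if for each of its closed segments there is $\zeta\in Z$ such that the segment lies in the open ball $B(\zeta,\ve)$ and is run with a constant velocity in $\mathcal V(\zeta)$.

Suppose that $\ve$-paths of arbitrarily long duration exist for every $\ve>0$. The Arzel\`a--Ascoli theorem then gives a Lipschitz limit curve $\zeta:\R\to Z$. Fix $s_0$ and a closed convex neighbourhood of $\mathcal V(\zeta(s_0))$. Near $s_0$ it eventually contains the velocities of the approximating paths, and hence it contains the difference quotients of $\zeta$. Thus $\zeta$ is a trapped drift curve, which is impossible.

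So for some $\ve$ the durations are bounded. Let $\tau(\zeta')\geq0$ be the supremum of the durations of the $\ve$-paths ending at $\zeta'\in\R^{n+m}$, with $\tau=0$ if there is none. Small translates of an $\ve$-path are $\ve$-paths, so $\tau$ is lower semicontinuous. If $\zeta\in Z$, $v\in\mathcal V(\zeta)$ and $|\zeta'-\zeta|<\ve/2$, adding a segment shows that $\tau(\zeta'+sv)\geq\tau(\zeta')+s$ whenever $s>0$ and $s|v|<\ve/2$. A mollification $f$ of $\tau$ at a scale less than $\ve/2$ therefore satisfies $df(\zeta)v\geq1$. We restrict $f$ to $|\lambda|=1$ and extend it by homogeneity.

At each point of $Z$ some $\Xi$ makes the quadratic form in \eqref{quad} positive definite. Otherwise we could separate the affine space of these forms from the open cone of positive definite forms. This would give a matrix $M$ satisfying \eqref{M} with $\tr(Q_fM)\leq0$, contrary to \eqref{trace}. The condition is open, and it is convex in $\Xi$, so a partition of unity yields a smooth $\Xi$ which works on all of $Z$. We take for $a_1$ a large multiple of \eqref{taylor} without remainder. Since $\nu\simeq|P|^2/\mu^2$ over $\cK'$, the lemma follows from \eqref{quad}.
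\end{proof}

\begin{proof}[Proof of Proposition \ref{escape}]
Let $g$ be non-trapping. Choose $R_1$ such that $\cD_gq_\infty\geq\rho^{-\delta}$ for $\rho\geq R_1$, and $\psi_0\in C_c^\infty(\R)$ with $\psi_0(\tilde\rho)=1$ for $\rho\leq2R_1$. Let $\varphi\in C_c^\infty(G)$ be real and equal to $1$ on an open set $U$ containing the projection of the support of $\psi_0(\tilde\rho)$. Let $\cK=\operatorname{supp}\varphi$, and take $\cK'$, $a_1$, $\nu_0$ from Lemmas \ref{infty} and \ref{sigma}.

We claim that the trajectories of $\cD_g$ lying over $\cK'$ have duration less than some $T_0$. Since $a_1$ is bounded on $\{\nu\leq\nu_0\}$ over $\cK'$, there is $T_1$ such that every such trajectory of duration $T_1$ meets $\{\nu>\nu_0\}$. As $\cD_g\log\nu$ is bounded, all longer trajectories lie in a fixed compact subset of $\Omega$. If their durations were unbounded, a limit of their midpoints would lie on a trapped ray. This proves the claim.

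As in the Euclidean construction \cite{CKS,Do}, put $a_2=\int_{-T_0}^0\varphi\circ e^{s\cD_g}\,ds$. This function is smooth and bounded on $\Omega$. By the claim and the choice of $\cK'$, we have $\cD_ga_2=\varphi-\varphi\circ e^{-T_0\cD_g}=1$ over $U$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ near $-\infty$ and to $0$ on $[\log\nu_0-1,\infty)$. Over $U$ set
\[
a=\chi(\log\nu)\,a_1+(1-\chi(\log\nu))\,a_2 .
\]
This symbol equals $a_1$ near $\Sigma$, so it is smooth and adapted. If $\sup|\chi'|$ is small enough, then
\[
\cD_ga\geq1-|\chi'(\log\nu)|\,|\cD_g\log\nu|\,|a_1-a_2|\geq\tfrac12 .
\]
By Lemma \ref{adapt}(i), $\cD_g(\psi_0(\tilde\rho)a)$ is bounded, and it has compact support in $y$. Hence $q=2\psi_0(\tilde\rho)a+Cq_\infty$ is an escape function for large $C$.

Conversely, let $q$ be an escape function. Along a ray $p_g$ is constant and $H_{p_g}\tilde\mu$ is bounded, so $\mu\leq C(1+|s|)$. If the ray were trapped, \eqref{esc} would make $q$ unbounded. Also, by \eqref{esc}, \eqref{quad} and \eqref{trace}, $f=q|_\Sigma$ satisfies $\mathcal R_Mf\geq\rho^{-2-\delta}$. So no drift curve is trapped.

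The second assertion follows from Lemma \ref{adapt}(i) with $\gamma=g'-g$. Finally let $g=I$. Along a ray $|P|$ and $\lambda$ are constant and $A=x\cdot P+2z\cdot\lambda$ grows linearly. Along a drift curve $\lambda$ is constant and $\lambda\cdot z$ has derivative $1$. Thus $I$ is non-trapping.
\end{proof}

\subsection{The weight and the change of unknown}
Assume \eqref{H}, that $g\geq c_0I$, and that a single $q$ is an escape function for all $g(t)$. Let $0\leq\ve\leq1$ and
\[
L=-\sum X_jg^{jk}X_k,\qquad B=\sum_{j\geq1}b_jX_j,\qquad\tilde B=\sum_{j\geq1}\tilde b_jX_j .
\]
We call a constant \emph{controlled} if it depends only on $G,\delta,N,q,c_0$ and on a bound for finitely many seminorms in $\Gamma^{-1-\delta}$ of $g-I,b_j,\tilde b_j$, $j\geq1$, and of their time derivatives, where the number of seminorms depends only on $G$ and $\delta$. All constants in this subsection are controlled.

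Let $W$ be the completion of $\cS$ for the norm $\|v\|+\|Xv\|$, and let $W^*$ be its dual. We regard $L$ also as the nonnegative self-adjoint operator with form domain $W$. The first lemma deals with $B$.

\begin{Lemma}\label{weight}
There are self-adjoint operators $\mathsf K(t)$, of class $C^1$ in $t$ and bounded on $W$, such that $\frac12\leq\mathsf K\leq C$, $\|\partial_t\mathsf K\|\leq C$ and
\begin{equation}\label{diss}
\Re\big\langle(-(i+\ve)L+B)v,\mathsf Kv\big\rangle\leq C\|v\|^2,\qquad v\in W .
\end{equation}
\end{Lemma}

\begin{proof}
Modulo $S^{0,0}$, the symbols of $L$ and $B$ are $p=p_g\in S^{2,-2}$ and $\beta=i\sum b_jP_j\in S^{1,-2}$. For $L$ this uses the symmetry of $g$. Let $\phi\in\dot S^{0,-\delta}$ be given by Lemma \ref{adapt}(ii) for the Hermitian matrices
\[
c_j=-\frac i2\sum_k(g^{-1})_{jk}(b_k-b_k^*)\in\Gamma^{-1-\delta}.
\]
Then $2\sum(gP)_jc_j=-\beta-\beta^*$, and Lemma \ref{adapt}(i) gives the basic cancellation
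\[
H_p\phi+\beta+\beta^*=O(\rho^{-\delta}|P|^2/\mu).
\]
We also have $|\phi|\leq C\rho^{1-\delta}|P|/\mu$ and $|\beta|+|H_p\phi|\leq C\rho^{-1-\delta}|P|$. Hence $K_0=I+\phi+\phi^2\geq\frac34I$ satisfies
\[
H_pK_0+K_0\beta+\beta^*K_0=O(\rho^{-\delta}|P|^2/\mu).
\]
Put $K=2e^{C_1(\sup q-q)}K_0\in\dot S^{0,0}$. By \eqref{esc}, for $C_1$ large,
\[
K\geq I,\qquad H_pK+K\beta+\beta^*K\leq0 .
\]

Let $0\leq\chi\leq1$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $h\geq1$ define
\[
K_h=I+\chi\big(\mu/(h\rho^2)\big)(K-I)\in S^{0,0},\qquad\mathsf K=K_h^w .
\]
The symbols $h(K_h-I)$ are nonnegative and form a bounded set in $S^{1,0}$, because $h\leq\Lambda$ on their support. By Proposition \ref{calc}(ii), $\mathsf K\geq1-C/h$. We fix $h$ so that $\mathsf K\geq\frac12$. The operators $\mathsf K$, $\partial_t\mathsf K$ and $[X_j,\mathsf K]$ have symbols in $S^{0,0}$, so they are bounded.

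Modulo $S^{0,0}$, the symbol of $i[L,\mathsf K]+\mathsf KB+B^*\mathsf K$ is
\[
H_pK_h+K_h\beta+\beta^*K_h\in S^{1,-2}.
\]
It is nonpositive for $\mu\geq2h\rho^2$, and it is bounded elsewhere since $\Lambda\rho^{-2}\leq1+2h$ there. By Proposition \ref{calc}(ii) the operator is bounded above.

Finally, write $L=\sum Y_j^*Y_j$ with $Y=g^{1/2}X$. The commutators $[Y_j,\mathsf K]$ are bounded, so
\[
\Re\langle Lv,\mathsf Kv\rangle\geq\tfrac12\|Yv\|^2-C\|Yv\|\|v\|\geq-C'\|v\|^2 .
\]
This proves \eqref{diss} on $\cS$, and by density on $W$.
\end{proof}

In the elliptic case the term $\tilde B\bar v$ is removed by dividing its symbol by $2p_g$, see \cite{Ch,KPV3}. Here $p_g$ vanishes on $\Sigma$, so we solve the corresponding operator equation directly, by the classical integral formula for Sylvester's equation.

\begin{Lemma}\label{conj}
There are a controlled $\tau\geq1$ and operators $\Phi(t)$, bounded from $L^2$ to $W$ and from $W^*$ to $L^2$ with norms at most $C$, such that, with $L_\tau=L+\tau^2$,
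\begin{equation}\label{syl}
(1-i\ve)L_\tau\Phi+(1+i\ve)\Phi L_\tau=i\tilde B .
\end{equation}
As operators on $L^2$ they satisfy $\|\Phi\|\leq\frac12$ and $\|\Phi(t)-\Phi(t')\|\leq C|t-t'|$.
\end{Lemma}

\begin{proof}
Let $\tau=2^{j_0}$. For $j\geq j_0$ let $\Pi_j$ be the spectral projection of $L_\tau(t)$ for the interval $[4^j,4^{j+1})$, and write $R_{jk}=\Pi_jR\,\Pi_k$. If the right side of \eqref{syl} is replaced by $R$, the equation for the block $(j,k)$ has the unique solution
\begin{equation}\label{block}
\int_0^\infty e^{-s(1-i\ve)L_\tau}R_{jk}\,e^{-s(1+i\ve)L_\tau}\,ds,
\end{equation}
whose norm is at most $4^{-\max(j,k)}\|R_{jk}\|$.

The operator $\tilde B$ maps $W$ to $L^2$ and $L^2$ to $W^*$. Hence $\|\tilde B_{jk}\|\leq C2^{\min(j,k)}$, with $C$ independent of $\tau$. For $R=i\tilde B$ the blocks \eqref{block} therefore satisfy
\[
\|\Phi_{jk}\|\leq C\,2^{-\max(j,k)}\,2^{-|j-k|}.
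\]
By Schur's test they define a solution $\Phi$ of \eqref{syl} for which $L_\tau^{1/2}\Phi$ and $\Phi L_\tau^{1/2}$ are bounded and $\|\Phi\|\leq C/\tau$. We fix $\tau\geq2C$.

The difference $\Phi(t)-\Phi(t')$ solves the equation at time $t$ with right side
\[
\begin{split}
R={}&i(\tilde B(t)-\tilde B(t'))-(1-i\ve)(L(t)-L(t'))\Phi(t')\\
&-(1+i\ve)\Phi(t')(L(t)-L(t')).
\end{split}
\]
Since $L(t)-L(t'):W\to W^*$ has norm $O(|t-t'|)$, we get $\|R_{jk}\|\leq C|t-t'|\,2^{\max(j,k)}$. The Lipschitz bound follows from \eqref{block}, because $\sum_{j,k}2^{-\max(j,k)}<\infty$.
\end{proof}

\section{The proofs of Theorems \ref{main} and \ref{linear}}

We construct solutions by artificial viscosity, as in \cite{KPV3}, but with a subelliptic regularization of second order. For $0\leq\ve\leq1$ let $\cP_\ve=\cP-\ve\Delta_g$. Both theorems rest on the following estimate.

\begin{Prop}\label{L2}
Assume \eqref{H} with $T\leq1$, and let $q$ be an escape function for all $g(t)$. Then for $v\in C^1([0,T];\cS)$
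\[
\|v(t)\|\leq C\Big(\|v(0)\|+\int_0^t\|\cP_\ve v(s)\|\,ds\Big).
\]
The constant $C$ does not depend on $\ve$, and it is controlled once a bound for $|b_0|+|\tilde b_0|$ is fixed.
\end{Prop}

\begin{proof}
We have $\Delta_g=-L-\sum(X_jg^{jk})X_k$. After modifying the $b_j$ we may thus write
\[
\partial_tv=-(i+\ve)Lv+Bv+\tilde B\bar v+f_1,\qquad\|f_1\|\leq\|\cP_\ve v\|+C\|v\| .
\]
Put $\tilde v=v+\Phi\bar v$. By Lemma \ref{conj}, $\tilde v$ takes values in $W$, is Lipschitz with values in $L^2$, and satisfies $\|\tilde v\|\simeq\|v\|$. For almost every $t$, $f_2=\partial_t\tilde v-\partial_tv-\Phi\partial_t\bar v$ has norm at most $C\|v\|$. The operator $L$ is real, and \eqref{syl} reads
\[
\tilde B+(i+\ve)L\Phi+(i-\ve)\Phi L=-2i\tau^2\Phi .
\]
Therefore, in $W^*$,
\[
\begin{split}
\partial_t\tilde v+(i+\ve)L\tilde v-B\tilde v={}&-2i\tau^2\Phi\bar v-B\Phi\bar v\\
&+\Phi\big(\overline{Bv+\tilde B\bar v+f_1}\big)+f_1+f_2 .
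\end{split}
\]
By the mapping properties of $\Phi$, the right side has $L^2$ norm at most $C(\|v\|+\|\cP_\ve v\|)$. By Lemma \ref{weight}, the energy $\mathcal E=\langle\mathsf K\tilde v,\tilde v\rangle\simeq\|v\|^2$ then satisfies $\mathcal E'\leq C\mathcal E+C\mathcal E^{1/2}\|\cP_\ve v\|$ almost everywhere. Gronwall's lemma ends the proof.
\end{proof}

The regularized linear problem can be solved without any non-trapping condition.

\begin{Lemma}\label{parlin}
Assume \eqref{H}, with $g(t)$ a metric for all $t$, and let $\ve>0$. For $v_0\in\cS$ and $f\in C([0,T];\cS)$ there is a unique $v\in C^1([0,T];\cS)$ with $\cP_\ve v=f$ and $v(0)=v_0$.
\end{Lemma}

\begin{proof}
For $a\in\Gamma^0$ and $r\in\R$, the operator $\Lambda_raX_j\Lambda_r^{-1}-aX_j$ has its symbol in $S^{0,-1}$. Our classes of operators are also invariant under complex conjugation. Hence $\Lambda_r\cP_\ve\Lambda_r^{-1}$ differs from $\partial_t+(i+\ve)L$ by an operator bounded from $W$ to $L^2$. Since $\ve\langle Lv,v\rangle\geq\ve c_0\|Xv\|^2$, we obtain for every real $r$
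\[
\frac d{dt}\|\Lambda_rv\|^2\leq C_{\ve,r}\|\Lambda_rv\|^2+2\|\Lambda_rv\|\,\|\Lambda_r\cP_\ve v\| .
\]
The same estimates hold backwards in time for the adjoint of $\cP_\ve$ with respect to $\Re\langle\cdot,\cdot\rangle$. The standard duality argument, as in the proof of \cite[Theorem 23.1.2]{Ho}, gives a unique solution, which is continuous with values in $\Lambda_r^{-1}L^2$ for every $r$.
\end{proof}

To estimate higher norms we use three facts. First, the fields $V$ commute with the $X_j$. Second, by the definition of $\tilde X_j$, a product $X^\gamma$ of $|\gamma|$ horizontal fields has the form
\begin{equation}\label{XV}
X^\gamma=\sum_{|\beta|\leq|\gamma|}\pi_{\gamma\beta}(x)V^\beta,\qquad\pi_{\gamma\beta}\text{ polynomials of degree at most }|\gamma| .
\end{equation}
Third, for every metric $g$ and $a\geq1$,
\begin{equation}\label{comm}
|[w^a,X_j]f|\leq Cw^{a-1}|f|,\qquad|[w^a,\Delta_g]f|\leq Cw^{a-1}(|f|+|Vf|),
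\end{equation}
where $C$ depends on $g$ only through $\sup(1+|x|)|g-I|$.

To check \eqref{comm}, note that $|x|\leq w$ and $|\partial^\alpha w|\leq C_\alpha w^{1-|\alpha'|-3|\alpha''|}$. So all derivatives of $w$ of positive order along the fields $X_j$ and $V$ are bounded. It remains to see that the coefficient $gXw\cdot J^\ell x$ of $\partial_{z_\ell}$ in $\sum g^{jk}(X_jw)X_k$, written in terms of the $V$, is bounded. This holds because $\partial_xw$ is parallel to $x$, hence orthogonal to $J^\ell x$, and $|x|^2\partial_zw$ is bounded.

\begin{proof}[Proof of Theorem \ref{linear}]
By Proposition \ref{escape} we may subdivide $[0,T]$ and assume the hypotheses of Proposition \ref{L2}. Apply $w^aV^\alpha$, $a+|\alpha|\leq k$, to $\cP_\ve v$, and recall that $V$ maps $\Gamma^s$ to $\Gamma^{s-1}$.

Consider a term $w^a(Vg^{jl})X_jX_lV^{\beta}v$ with $|\beta|=|\alpha|-1$, and apply \eqref{XV} to $X_l$ only. Up to $O(|v^{(k)}|)$, we get components of $X_jv^{(k)}$ with coefficients in $\Gamma^{-1-\delta}$. If two or more derivatives fall on $g$, or at least one falls on a lower order coefficient, \eqref{XV} shows that the term is $O(|v^{(k)}|)$. Together with \eqref{comm} this gives
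\[
(\cP_\ve v)^{(k)}=\cP_{\ve,k}\,v^{(k)}+O(|v^{(k)}|),
\]
where $\cP_{\ve,k}$ is a larger system with the same metric, satisfying \eqref{H} uniformly in $\ve$. Proposition \ref{L2} and Gronwall's lemma yield \eqref{E} for $\cP_\ve$ and $v\in C^1([0,T];\cS)$, uniformly in $\ve\in[0,1]$.

For Schwartz data, the solutions given by Lemma \ref{parlin} are therefore bounded in $C^1([0,T];\cS)$. Bounded subsets of $\cS$ are relatively compact, so along a sequence $\ve\to0$ they converge to a solution of \eqref{lin}. Data in $\cH^k$ are reached by density and \eqref{E}. After time reversal and complex conjugation, the adjoint problem is of the same type, so it is solvable in $\cS$. By duality this gives uniqueness in $C([0,T];L^2)$.
\end{proof}

We turn to the nonlinear problem and take $\delta=1$. Write $\mathbf u=(u,Xu)$ and
\[
\cN_\ve(u,v)=(i+\ve)\Delta_{\mathsf g(\mathbf u)}v+F(\mathbf u).
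\]

\begin{Lemma}\label{struct}
For $k\geq2n+14$ and $u,v\in\cS$ we have
\[
\cN_\ve(u,v)^{(k)}=(i+\ve)\Delta_{\mathsf g(\mathbf u)}v^{(k)}+\mathcal B_1u^{(k)}+\mathcal B_2v^{(k)}+R_k,
\]
with the following properties, uniformly in $\ve\in[0,1]$.

{\rm(i)} $\mathcal B_1$ and $\mathcal B_2$ have the form $f\mapsto\sum(b_jX_jf+\tilde b_jX_j\bar f)$. The entries of their coefficients are linear combinations of functions $\pi(x)\Theta(\mathbf u,V\mathbf u,X^2v)$ from a finite list independent of $k$, where $\pi$ is affine, $\Theta$ is smooth and $\Theta(0)=0$.

{\rm(ii)} $\|R_k\|\leq C(\|u\|_k+\|v\|_k)$. The constant $C$ and the suprema of the coefficients in {\rm(i)} are bounded in terms of $k$ and $\|u\|_{k-1}+\|v\|_{k-1}$.
\end{Lemma}

\begin{proof}
Let $a+|\alpha|\leq k$. By \eqref{assF}, $F$ is a sum of smooth functions multiplied by two real components of $\mathbf u$. Hence
\[
V^\alpha\cN_\ve(u,v)-(i+\ve)\Delta_{\mathsf g(\mathbf u)}V^\alpha v
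\]
is a finite sum of terms $\Psi(\mathbf u)D_1\cdots D_r$ with $\Psi$ smooth and $r\geq2$. Each $D_l$ is a real component of $X^{\gamma_l}V^{\alpha_l}u$ with $|\gamma_l|\leq1$, or of $X^{\gamma_l}V^{\alpha_l}v$ with $|\gamma_l|=2$ and $|\alpha_l|<|\alpha|$. Moreover $\sum|\alpha_l|=|\alpha|$.

Let $|\alpha_1|$ be the largest of the $|\alpha_l|$, so that $|\alpha_l|\leq k/2$ for $l\geq2$. By right invariance, Sobolev's inequality takes the form $\sup|f|\leq C\sum_{|\beta|\leq n}\|V^\beta f\|$. Since $k/2+n+6\leq k-1$, it follows from \eqref{XV} that
\[
\sup w^2|D_l|\leq C(\|u\|_{k-1}+\|v\|_{k-1}),\qquad l\geq2 .
\]

If $|\gamma_1|+|\alpha_1|\leq|\alpha|$, then $w^a|D_1|\leq Cw^2(|u^{(k)}|+|v^{(k)}|)$ by \eqref{XV}. The term, multiplied by $w^a$, goes into $R_k$.

Otherwise $D_1$ comes from $X_jV^\alpha u$, or from $X_jX_{j'}V^{\alpha_1}v$ with $|\alpha_1|=|\alpha|-1$. The other factors then carry at most one field $V$ in all. In the second case we apply \eqref{XV} to $X_{j'}$. In both cases we commute $w^a$ with $X_j$, and obtain a term as in (i) plus a contribution to $R_k$.

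Finally, $[w^a,\Delta_{\mathsf g(\mathbf u)}]V^\alpha v$ goes into $R_k$ by \eqref{comm}.
\end{proof}

In particular, by \eqref{XV},
\begin{equation}\label{four}
\|\cN_\ve(u,u)\|_k\ \text{ is bounded in terms of }k\text{ and }\|u\|_{k+4}.
\end{equation}

\begin{Lemma}\label{parnl}
Let $k_0\geq2n+14$, $0<\ve\leq1$ and $R>0$. There is $T_\ve>0$ such that for every $u_0\in\cS$ with $\|u_0\|_{k_0}\leq R$ the problem
\begin{equation}\label{reg}
\partial_tu=\cN_\ve(u,u),\qquad u(0)=u_0,
\end{equation}
has a solution in $C^1([0,T_\ve];\cS)$.
\end{Lemma}

\begin{proof}
Put $u^0=0$. By Lemma \ref{parlin} we may define $u^{j+1}$ by $\partial_tu^{j+1}=\cN_\ve(u^j,u^{j+1})$ and $u^{j+1}(0)=u_0$. For $k\geq k_0$ let $e_j=\|u^j\|_k^2$ and $d_j=\|X(u^j)^{(k)}\|^2$. Lemma \ref{struct}, an integration by parts and Young's inequality give
\begin{equation}\label{iter}
e_{j+1}'+2c\,d_{j+1}\leq c\,d_j+C(e_j+e_{j+1}),
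\end{equation}
where $c,C>0$ depend on $\ve$, $k$ and a bound for $\|u^j\|_{k-1}+\|u^{j+1}\|_{k-1}$. With $I_j(t)=\int_0^te^{-3Cs}(cd_j+Ce_j)\,ds$, this implies
\[
e^{-3Ct}e_{j+1}(t)+2I_{j+1}(t)\leq\|u_0\|_k^2+I_j(t).
\]
As long as the same constants apply, induction gives $I_j\leq\|u_0\|_k^2$ and $e_j\leq2e^{3Ct}\|u_0\|_k^2$.

Take first $k=k_0$, with the constants which correspond to the bound $\|u^j\|_{k_0}\leq2R$, and choose $T_\ve$ with $e^{3CT_\ve}<2$. By continuity in $t$ and induction on $j$, this bound holds on $[0,T_\ve]$. Induction on $k$ then shows that the sequence is bounded in $C^1([0,T_\ve];\cS)$.

For $j\geq1$ the differences $v^j=u^{j+1}-u^j$ vanish at $t=0$ and satisfy
\[
\partial_tv^j=(i+\ve)\Delta_{\mathsf g(\mathbf u^j)}v^j+O(|v^{j-1}|+|Xv^{j-1}|).
\]
So they obey \eqref{iter} with $k=0$, and the corresponding $I_j$ decrease geometrically. Hence $u^j$ converges in $C([0,T_\ve];L^2)$. By boundedness it converges in $C([0,T_\ve];\cS)$, and the limit solves \eqref{reg}.
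\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $\bar u(-t)$ solves a system of the same type with the same initial metric. So it is enough to consider $t\geq0$.

If $u$ solves \eqref{reg}, then by Lemma \ref{struct} the vector $u^{(k)}$ solves a linear system $\cP_\ve u^{(k)}=R_k$ with metric $\mathsf g(\mathbf u)$ and coefficients in $\cS$. Proposition \ref{L2} involves a number of seminorms which does not depend on the size of this system. By Lemma \ref{struct}(i) we can therefore fix $k_1\geq2n+14$, depending only on $G$, such that these seminorms are bounded in terms of $k$ and $\sup_t(\|u\|_{k_1}+\|\partial_tu\|_{k_1})$.

By Proposition \ref{escape} there are $q$ and $\kappa>0$ such that $q$ is an escape function for $\mathsf g(\mathbf u)$ whenever $\|u-u_*\|_{k_1}\leq2\kappa$. Put $k_0=k_1+8$ and let $\|u_0-u_*\|_{k_0}<\kappa$.

Suppose that a solution of \eqref{reg} satisfies $\|u\|_{k_0}\leq R$ on $[0,t]$, with $t\leq1$. By \eqref{four}, $\|\partial_tu\|_{k_1+4}\leq C(R)$. Hence $\|u-u_*\|_{k_1+4}\leq2\kappa$ on $[0,t]$ if $tC(R)\leq\kappa$. Using \eqref{four} again, we see that $\|\partial_tu\|_{k_1}$ is then bounded independently of $R$. Proposition \ref{L2} gives
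\begin{equation}\label{apriori}
\|u(t)\|_k\leq C_k\Big(\|u_0\|_k+\int_0^t\|R_k\|\,ds\Big),\qquad k\geq k_0,
\end{equation}
with $C_k\geq1$ independent of $R$, $\ve$ and $u_0$.

We now choose $R=2C_{k_0}(\|u_*\|_{k_0}+\kappa)$. Since $\|R_{k_0}\|\leq C'(R)$, there is $T>0$, independent of $\ve$ and $u_0$, such that \eqref{apriori} improves the assumed bound to $\|u\|_{k_0}\leq\frac34R$ for $t\leq T$. By continuity and repeated use of Lemma \ref{parnl}, problem \eqref{reg} has a solution $u_\ve$ on $[0,T]$ with $\|u_\ve\|_{k_0}\leq R$.

From \eqref{apriori}, Lemma \ref{struct}(ii), Gronwall's lemma and induction on $k$, we find that $\|u_\ve(t)\|_k$ is bounded on $[0,T]$ in terms of $k$ and $\|u_0\|_k$. So the family $u_\ve$ is bounded in $C^1([0,T];\cS)$. Along a sequence $\ve\to0$ it converges in $C([0,T];\cS)$ to a solution $u\in C^1([0,T];\cS)$ of \eqref{CP}, which obeys the same bounds.

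Let $u'$ be any solution of the equation which is $C^1$ with values in $\cS$. By Taylor's formula and \eqref{assF}, $u-u'$ solves a homogeneous system \eqref{lin} with metric $\mathsf g(\mathbf u)$. Its lower order coefficients are smooth functions of $(\mathbf u,\mathbf u',X^2u')$ vanishing at the origin. Proposition \ref{L2} gives \eqref{lip}, and hence uniqueness. If $k_1$ was chosen large enough, the constant in \eqref{lip} is the same for all the solutions constructed above.

If a sequence of data converges in $\cS$, the solutions are bounded in $C^1([0,T];\cS)$ and converge in $C([0,T];L^2)$. They therefore converge in $C([0,T];\cS)$, and by the equation so do their time derivatives. The last two assertions of the theorem follow from Proposition \ref{escape}.
\end{proof}

We end with the counterexamples announced in Remark \ref{remsharp}. Here $G$ is any group given by \eqref{fields}. For a time independent metric $g$ and a real vector field $Y$, consider the scalar equation
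\begin{equation}\label{bad}
\partial_tv+iLv+iYv=0 .
\end{equation}

\begin{Prop}\label{sharp}
In each of the following cases there are no $T,C>0$ such that, for every $v_0\in\cS$, equation \eqref{bad} has a solution $v\in C([0,T];L^2)$ with $v(0)=v_0$ and $\|v(t)\|\leq C\|v_0\|$.

{\rm(i)} $g=I$ and $Y=\sum(X_j\log\rho)X_j$, whose coefficients belong to $\Gamma^{-1}$.

{\rm(ii)} $g=I$ and $Y=\chi\,\partial_{z_1}$, where $\chi\in C_c^\infty(G)$ is real and $\chi(0)=1$.

{\rm(iii)} $\dim\ker J_{\lambda^0}\geq2$ for some $\lambda^0\neq0$, and $g=I+\kappa^2g_1$, $Y=\kappa Y_1$ with any $\kappa\in(0,1]$. Here $g_1$ is a suitable matrix and $Y_1$ a suitable horizontal field, both with coefficients in $C_c^\infty(G)$.
\end{Prop}

If $d$ is even, the kernel of every $J_\lambda$ has even dimension. So in that case (iii) covers all groups which are not M\'etivier groups.

\begin{proof}
Suppose that $T$ and $C$ exist, and let $\sigma_Y=\langle\eta,Y\rangle$. We claim that for every integral curve $(y(s),\eta(s))$ of $H_{p_g}$
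\begin{equation}\label{miz}
\int_0^{s_0}\sigma_Y(y(s),\eta(s))\,ds\leq\log C .
\end{equation}
This is a condition of Mizohata--Ichinose type, and we derive it with the usual wave packets, see \cite{CR}. Let $Q(s)$ be the quadratic part of the Taylor series of $p_g$ at $(y(s),\eta(s))$. Let
\[
S'=\eta\cdot y'-p_g,\qquad\partial_sa+iQ(s)^wa+\sigma_Y(y(s),\eta(s))\,a=0,
\]
with $a(0)\in\cS$ of norm one. The evolution generated by $Q^w$ is unitary and preserves $\cS$, so $\|a(s_0)\|=\exp(-\int_0^{s_0}\sigma_Y)$. By Taylor's formula,
\[
\psi(s,y)=h^{-n/4}e^{i(S(s)+\eta(s)\cdot(y-y(s)))/h}\,a\big(s,h^{-1/2}(y-y(s))\big)
\]
satisfies $\partial_s\psi+ihL\psi-h(iY)^*\psi=O(h^{1/2})$ in $L^2$ for $0\leq s\leq s_0$. If $v$ is the solution with $v(0)=\psi(0)$, it follows that $\langle v(hs_0),\psi(s_0)\rangle=1+O(h^{1/2})$. Letting $h\to0$ gives \eqref{miz}.

In case (i), $\sigma_Y=\frac12\frac d{ds}\log\rho$, and \eqref{miz} fails on the ray $x=2se_1$, $z=0$, $\xi=e_1$, $\lambda=0$. In case (ii) it fails on the constant curve $y=0$, $\xi=0$, $\lambda=e_1$.

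In case (iii) we rotate the coordinates $x$ and rescale $\lambda^0$ so that $J_{\lambda^0}$ vanishes on the plane of $x'=(x_1,x_2)$ and acts as multiplication by $i$ on the plane of $x''=x_3+ix_4$. Let $\Pi$ be the orthogonal projection on the second plane. With $0\leq\chi\in C_c^\infty(G)$ equal to $1$ on a large ball, put
\[
g_1=\chi\,(x_1^2+4x_2^2)\,\Pi,\qquad Y_1=-\chi\,x_1^2X_2 .
\]
Take $\lambda=\lambda^0/\ve$ with $0<\ve\leq1$. By \eqref{ham}, in the region where $\chi=1$ there is a ray with $z(0)=0$ and
\[
x'(s)=(\sin2\kappa s,\ \sin4\kappa s),\qquad|P''|=1,\qquad x''=-i\ve P'',
\]
on which $(P_1,P_2)=\frac12\,dx'/ds$ and $x_j=P_j=0$ for $j>4$.

Along this ray $dz_\ell=\frac12J^\ell x\cdot dx$. The part of this form involving only $x'$ has a bounded primitive, because the figure eight described by $x'$ has zero signed area. After an integration by parts, the other parts contribute $O(\ve(1+s))$. Hence for $0\leq s\leq1/\ve$ the ray stays over a ball independent of $\ve$ and $\kappa$, near which we take $\chi=1$. On the ray
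\[
\sigma_Y=-2\kappa^2\sin^2(2\kappa s)\cos(4\kappa s)
\]
has mean value $\kappa^2/2$. This contradicts \eqref{miz} as $\ve\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} A. Ascanelli, M. Cappiello, \emph{Weighted energy estimates for $p$-evolution equations in SG classes}, J. Evol. Equ. 15 (2015), 583--607.

\bibitem{BBG} H. Bahouri, D. Barilari, I. Gallagher, \emph{Strichartz estimates and Fourier restriction theorems on the Heisenberg group}, J. Fourier Anal. Appl. 27 (2021).

\bibitem{BG} H. Bahouri, I. Gallagher, \emph{Local dispersive and Strichartz estimates for the Schr\"odinger operator on the Heisenberg group}, Commun. Math. Res. 39 (2023), 1--35.

\bibitem{BGX} H. Bahouri, P. G\'erard, C.-J. Xu, \emph{Espaces de Besov et estimations de Strichartz g\'en\'eralis\'ees sur le groupe de Heisenberg}, J. Anal. Math. 82 (2000), 93--118.

\bibitem{BC} J.-M. Bony, J.-Y. Chemin, \emph{Espaces fonctionnels associ\'es au calcul de Weyl--H\"ormander}, Bull. Soc. Math. France 122 (1994), 77--118.

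\bibitem{BPTV} T. Bruno, M. M. Peloso, A. Tabacco, M. Vallarino, \emph{Sobolev spaces on Lie groups: embedding theorems and algebra properties}, J. Funct. Anal. 276 (2019), 3014--3050.

\bibitem{Ch} H. Chihara, \emph{Local existence for semilinear Schr\"odinger equations}, Math. Japon. 42 (1995), 35--51.

\bibitem{CLS} F. H. Clarke, Yu. S. Ledyaev, R. J. Stern, \emph{Asymptotic stability and smooth Lyapunov functions}, J. Differential Equations 149 (1998), 69--114.

\bibitem{CHT} Y. Colin de Verdi\`ere, L. Hillairet, E. Tr\'elat, \emph{Spiraling of sub-Riemannian geodesics around the Reeb flow in the 3D contact case}, arXiv:2102.12741.

\bibitem{CR} M. Combescure, D. Robert, \emph{Semiclassical spreading of quantum wave packets and applications near unstable fixed points of the classical flow}, Asymptot. Anal. 14 (1997), 377--404.

\bibitem{CKS} W. Craig, T. Kappeler, W. Strauss, \emph{Microlocal dispersive smoothing for the Schr\"odinger equation}, Comm. Pure Appl. Math. 48 (1995), 769--860.

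\bibitem{Do} S. Doi, \emph{Remarks on the Cauchy problem for Schr\"odinger-type equations}, Comm. Partial Differential Equations 21 (1996), 163--178.

\bibitem{FMRS} L. Fanelli, H. Mizutani, L. Roncal, N. M. Schiavone, \emph{Uniform resolvent estimates, smoothing effects and spectral stability for the Heisenberg sublaplacian}, arXiv:2409.11943.

\bibitem{FF} C. Fermanian-Kammerer, V. Fischer, \emph{Quantum evolution and sub-Laplacian operators on groups of Heisenberg type}, arXiv:1910.14486.

\bibitem{HO} N. Hayashi, T. Ozawa, \emph{Remarks on nonlinear Schr\"odinger equations in one space dimension}, Differential Integral Equations 7 (1994), 453--461.

\bibitem{HiO} H. Hirayama, Y. Oka, \emph{Strichartz estimates and its application to the well-posedness of the nonlinear Schr\"odinger equations on H-type groups}, arXiv:2510.00709.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, Berlin, 1985.

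\bibitem{Ic} W. Ichinose, \emph{The Cauchy problem for Schr\"odinger type equations with variable coefficients}, Osaka J. Math. 24 (1987), 853--886.

\bibitem{KPV1} C. E. Kenig, G. Ponce, L. Vega, \emph{Small solutions to nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993), 255--288.

\bibitem{KPV2} C. E. Kenig, G. Ponce, L. Vega, \emph{Smoothing effects and local existence theory for the generalized nonlinear Schr\"odinger equations}, Invent. Math. 134 (1998), 489--545.

\bibitem{KPV3} C. E. Kenig, G. Ponce, L. Vega, \emph{The Cauchy problem for quasi-linear Schr\"odinger equations}, Invent. Math. 158 (2004), 343--388.

\bibitem{MMT} J. L. Marzuola, J. Metcalfe, D. Tataru, \emph{Quasilinear Schr\"odinger equations III: large data and short time}, Arch. Ration. Mech. Anal. 242 (2021), 1119--1175.

\bibitem{Me} G. M\'etivier, \emph{Hypoellipticit\'e analytique sur des groupes nilpotents de rang 2}, Duke Math. J. 47 (1980), 195--221.

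\bibitem{Mi} S. Mizohata, \emph{On the Cauchy Problem}, Academic Press, Orlando, 1985.

\bibitem{Su} D. Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. 36 (1976), 225--255.

\end{thebibliography}

\end{document}
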